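# The degree threshold in Schumaker's formula for bivariate splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schumaker's formula gives the dimension of the space of $C^r$ splines of degree $d$ on a planar triangulation when $d\ge 3r+1$, and it is known to fail in some degrees near $2.2r$. We show that it can fail in degree $\lfloor 5r/2\rfloor$. Conversely, if it holds for $C^1$ cubics on a triangulation, then it holds there for all $d\ge(5/2+o(1))r$. The proof applies the base change along a net used by DiPasquale and Sottile to the Frobenius net $(X^q,Y^q,Z^q)$. For generic triangulations we prove the formula for all $r$ and all $d\ge 13r/6+1$.

## 1. Introduction

Let $\Delta$ be a triangulation of a closed polygonal disk in $\mathbb R^2$, with $E^\circ$ interior edges and $V^\circ$ interior vertices. Let $s_v$ be the number of distinct slopes of edges at a vertex $v$. Let $S^r_d(\Delta)$ be the space of $C^r$ piecewise polynomials of degree at most $d$, where $d>r$. Schumaker [Sch] proved that its dimension is at least

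$$L^r_d=\binom{d+2}2+E^\circ\binom{d-r+1}2-V^\circ\left[\binom{d+2}2-\binom{r+2}2\right]+\sum_{v\text{ interior}}\ \sum_{j=1}^{d-r}(r+1+j-js_v)_+ .$$

Put $\delta^r_d(\Delta)=\dim S^r_d(\Delta)-L^r_d$. Let $D_\Delta(r)$ be the least $D>r$ such that $\delta^r_d(\Delta)=0$ for all $d\ge D$. The problem is to determine how fast $D_\Delta(r)$ can grow.

### Previous results

* **Upper bounds.** Hong [H] proved $D_\Delta(r)\le3r+2$. The best general bound is $D_\Delta(r)\le 3r+1$, due to Alfeld, Piper and Schumaker [APS] for $r=1$ and to Wu and Deng [WD2, WD3] for $r\ge2$.
* **Lower bounds.** Schenck and Stiller [SSt] conjectured that $D_\Delta(r)\le 2r+1$. Yuan and Stillman [YS] disproved this; see also [ZDW]. The best lower bound is that of Schenck, Stillman and Yuan [SSY], who obtain failure for $d\le(22r+7)/10$. They ask whether the upper bound can be lowered and whether the lower bound can be raised.
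* **Generic triangulations.** Billera [B] proved $D_\Delta(1)=2$, and Wu and Deng [WD2] proved $D_\Delta(2)\le5$. For $r\ge3$ the best bound we know of is $3r+1$ [AS].
* **$C^1$ cubics.** The equality $\delta^1_3(\Delta)=0$ holds generically [B] and was long conjectured for every $\Delta$. The first counterexamples were found in 2026 [WD1, P].

### New results

**Theorem 1.** There is a triangulation $\Delta_0$ with ten triangles such that $\delta^1_3(\Delta_0)=0$ and $D_{\Delta_0}(r)\ge\lfloor5r/2\rfloor+1$ for every $r\ge1$.

**Theorem 2.** Suppose that $\delta^1_3(\Delta)=0$. For all but finitely many primes $p$, and every power $q=p^e$ with $e\ge1$,
$$\delta^r_d(\Delta)=0\qquad\text{whenever } r\le 2q-1\text{ and } d\ge5q-2 .$$
Hence $D_\Delta(r)\le\lfloor 5r/2\rfloor+1$ for $r=2q-1$, and $D_\Delta(r)\le \frac52r+O_\Delta(r^{0.525})$ for all $r$.

These two theorems determine the optimal growth rate on the class of triangulations satisfying the cubic formula:
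$$\max_{\Delta:\ \delta^1_3(\Delta)=0}\ \limsup_{r\to\infty}\frac{D_\Delta(r)}r=\frac52 .$$
They also give $D_{\Delta_0}(r)=(5r+1)/2$ exactly for infinitely many $r$.

**Theorem 3.** Fix $r\ge1$ and the combinatorial type of $\Delta$. For all vertex positions outside the zero set of a nonzero polynomial,
$$D_\Delta(r)\le r+\lfloor r/2\rfloor+\lfloor 2r/3\rfloor+1\le \tfrac{13}6r+1 .$$

For $r=1,2$ this recovers the theorems of Billera and of Wu and Deng. It proves the generic form of the $2r+1$ conjecture in the new cases $r=3,4,5,7$.

**What is not proved.** Theorem 2 does not cover triangulations with $\delta^1_3>0$. Its excluded primes depend on $\Delta$, so it does not decide a fixed small case such as $S^2_6$. The generic $2r+1$ conjecture remains open for $r=6$ and $r\ge8$.

### Method

DiPasquale and Sottile [DS, §3] compute splines on a curved mesh pulled back from a straight one along a base-point-free net $(f,g,h)$. Their key observation is that the polynomial ring is free over the subring generated by $f,g,h$. The curved problem therefore splits into copies of the straight one.

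We use the net $(X^q,Y^q,Z^q)$ in characteristic $p$. It pulls lines back to $q$-fold lines, and so turns $C^1$ conditions into $C^{2q-1}$ conditions. We apply it to the dual problem, whose local terms do not depend on the characteristic. Frobenius is used in a related way for symbolic powers in [HH]. Theorem 3 is proved separately, by refining Whiteley's vertex splitting [W].

## 2. The dual problem

Let $J(\tau)$ be the ideal generated by the $(r+1)$st power of the homogeneous equation of an edge $\tau$, and put $J(v)=\sum_{\tau\ni v}J(\tau)$. By Schenck and Stillman [SS] (see also [DS, §2]), $\delta^r_d$ is the dimension in degree $d$ of the cokernel of the boundary map
$$\bigoplus_{\tau\text{ interior}}J(\tau)\longrightarrow\bigoplus_{v\text{ interior}}J(v).$$
This cokernel is generated in degree $r+1$. So for $d>r$,
$$\delta^r_d=0\ \Longrightarrow\ \delta^r_{d+1}=0. \tag{1}$$

We dualize by apolarity, as in [GS, WD3]. Let $R=\mathbb R[X,Y,Z]$, and identify the point $(a,b)$ with the linear form $aX+bY+Z$. Put $k=d-r$. For distinct points $v,w$, let
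$$P_{vw}=(v,w)^k\cap R_d .$$
In any basis $v,w,z$ of $R_1$, this is the space of forms of degree at most $r$ in $z$. For an edge $vw$ it is the annihilator of $J(vw)_d$.

A *family of type $(r,d)$* assigns a form $F_v\in R_d$ to each vertex so that

* $F_v=0$ at every boundary vertex, and
* $F_v-F_w\in P_{vw}$ for every edge $vw$.

The family is *trivial* if $F_v\in I_v:=\bigcap_{w\sim v}P_{vw}$ for all $v$.

A functional on the cokernel is a collection of functionals on the spaces $J(v)_d$ that agree along edges, with the zero functional at boundary vertices. Since $J(v)_d^*=R_d/I_v$, we obtain
$$\delta^r_d=\dim\{\text{families}\}-\sum_{v\text{ interior}}\dim I_v. \tag{2}$$
Thus $\delta^r_d=0$ exactly when every family is trivial.

The following local facts hold over any field. Complete $v$ to a basis of $R_1$, and *expand $F\in R_d$ at $v$*:
$$F=\sum_{u\le k}v^{k-u}f_u .$$
Here $f_u$ is a form of degree $r+u$ in the other two variables. If $\bar w$ denotes $w$ modulo $v$, then
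$$F\in P_{vw}\iff \bar w^{\,u}\mid f_u\ \text{ for all }u\ge1. \tag{3}$$
So the dimension of an intersection of spaces $P_{vw}$, with $v$ fixed, depends only on $r$, $d$ and the number $s$ of distinct lines $vw$. If $s\ge2$, every $F$ in the intersection satisfies
$$f_u=0\quad\text{for }u>r/(s-1). \tag{4}$$

**Lemma 4.** If $r\ge1$, $d>5r/2$ and $\delta^r_d=0$, then $\delta^{r-1}_d=0$.

*Proof.* A family $(F_v)$ of type $(r-1,d)$ is also a family of type $(r,d)$, and is trivial as such. Fix an edge $vw$ and a basis $v,w,z$. Then $F_v$ and $F_w$ have degree at most $r$ in $z$, and they have the same coefficient $g(v,w)$ of $z^r$. We must show that $g=0$. This is clear if $v$ or $w$ is a boundary vertex.

Otherwise, let $vwa$ and $vwb$ be the triangles on $vw$. If $s_v=s_w=2$, both $v$ and $w$ lie on the line $ab$, which is impossible. So assume $s_w\ge3$. By (4), $g$ is divisible by $v^{k-r}w^{k-\lfloor r/2\rfloor}$. Since $\deg g=k>3r/2$, we get $g=0$. ∎

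## 3. Proof of Theorem 1

Take boundary vertices
$$A=(0,2),\quad B=(0,0),\quad C_\pm=(\pm3,0),\quad E_\pm=(\pm2,-2),$$
and interior vertices $y=(0,1)$ and $w_\pm=(\pm1,0)$. The triangles of $\Delta_0$ are
$$Ayw_\pm,\quad Byw_\pm,\quad AC_\pm w_\pm,\quad C_\pm E_\pm w_\pm,\quad BE_\pm w_\pm .$$
This is the combinatorial type used in [YS], placed so that $w_-,B,w_+$ are collinear.

Every edge from an interior vertex to the boundary lies on one of four lines: the horizontal axis, $AB$, $Aw_+$ or $Aw_-$. Put $j=\lfloor r/2\rfloor$ and
$$F=A^r\,B^{\,r-j}\,w_+^{\,j}\,w_-^{\,j}.$$
Its degree is $d=2r+j=\lfloor5r/2\rfloor$, so $k=r+j$.

Each of the four lines contains at least $k$ of the linear factors of $F$, counted with multiplicity. Hence assigning $F$ to all three interior vertices gives a family. The line $yw_+$ contains only $j<k$ factors, so $F\notin P_{yw_+}$. Thus $\delta^r_d>0$.

Now let $(F_v)$ be a family of type $(1,3)$. In the basis $w_\pm,A,B$, the cubic $F_{w_\pm}$ has degree at most one in each of $A$ and $B$. So
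$$F_{w_\pm}\equiv c_\pm w_\pm AB\pmod{w_\pm^2}$$
for some scalars $c_\pm$. Work modulo $y=(A+B)/2$, and let $f$ be the image of $F_y$. The edge conditions at $y$ give
$$A^2\mid f,\qquad f\equiv-c_\pm w_\pm A^2\pmod{w_\pm^2}.$$
Thus the cubic $f$ is divisible by $A^2w_+w_-$. So $f=0$ and $c_\pm=0$. Hence $F_{w_\pm}\in I_{w_\pm}$, and the edge conditions give $F_y\in I_y$. Therefore $\delta^1_3(\Delta_0)=0$. ∎

## 4. A lemma on quartics

The next lemma holds for every triangulation. Its proof combines face polynomials, which are also used in [WD3], with the angle count from the theory of pseudo-triangulations [RSS].

**Lemma 5.** Let $Q_v\in R_4$ be given for each vertex, with $Q_v=0$ on the boundary. Suppose that $Q_v-Q_w\in(v^2,w^2)$ for every edge $vw$. Then $v^2\mid Q_v$ for every $v$.

*Proof.* For each triangle $T$ there is a quartic $G_T$ such that $G_T\equiv Q_v\pmod{v^2}$ at all three vertices $v$ of $T$. To see this, use the vertices as variables. The congruence at $v$ prescribes the coefficients of the monomials not divisible by $v^2$, and any two prescriptions agree by hypothesis. Give the unbounded face the quartic $0$, which satisfies the same congruences at its vertices.

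For an oriented edge $vw$, the quartics on its left and right differ by a multiple of both $v^2$ and $w^2$. Write this difference as $\omega_{vw}v^2w^2$, where $\omega_{vw}=-\omega_{wv}\in\mathbb R$. Summing the differences around any vertex $v$ gives
$$\sum_{w\sim v}\omega_{vw}\,w^2=0. \tag{5}$$
Let $\Gamma$ consist of the edges with $\omega_{vw}\neq0$ and their endpoints. Suppose that $\Gamma$ is nonempty.

Let $v$ have degree at most five in $\Gamma$. By (5), no conic contains all but exactly one of its $\Gamma$-neighbors. Such a conic, a pair of lines, exists in each of the following cases:

* there are at most three neighbors;
* no three neighbors are collinear;
* some line contains at least three neighbors but not all of them.

So $v$ has four or five neighbors, all on one line. That line misses $v$, because a line through $v$ contains at most two of its neighbors. Hence one of the angles between consecutive edges of $\Gamma$ at $v$ exceeds $\pi$.

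Suppose that $\Gamma$ has $n$ vertices and $e$ edges, and that $n'$ of its vertices have degree at most five. Counting degrees gives
$$2e\ge 6n-2n'.$$
On the other hand, $\Gamma$ has $2e$ angles, and at least $n'$ of them exceed $\pi$. It has at least $e-n+1$ bounded faces. Each of these has at least three angles smaller than $\pi$, at the extreme points of its convex hull. So $2e\ge3(e-n+1)+n'$, that is,
$$2e\le6n-2n'-6 .$$
This is a contradiction.

Thus all $\omega_{vw}$ vanish. Every $G_T$ then equals the quartic $0$ of the unbounded face, and so $v^2\mid Q_v$. ∎

## 5. Proof of Theorem 2

### Reduction modulo $p$

Let $\Lambda\subset\mathbb R$ be the ring generated by the vertex coordinates and the inverses of all nonzero determinants $\det(u,v,w)$ of vertex triples. For each edge $vw$, choose a triangle $vwz$. The edge conditions in the definition of a family, and in Lemma 5, say that certain coefficients in the basis $v,w,z$ vanish. So each of these linear systems is given by a matrix over $\Lambda$.

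Enlarge $\Lambda$ by inverting one nonzero minor of maximal size from each of two matrices: the one for families of type $(1,3)$, and the one for Lemma 5. The result is a finitely generated domain of characteristic zero. For all but finitely many primes $p$ it therefore has a homomorphism to a finite field $K$ of characteristic $p$.

This reduction preserves collinearity and non-collinearity of vertices. By (3) it preserves every $\dim I_v$. It also preserves the ranks of the two chosen matrices. Comparing dimensions gives the following over $K$:

* **(a)** every family of type $(1,3)$ is trivial;
* **(b)** Lemma 5 holds.

For any other type, reduction can only enlarge the dimension of the space of families. By (2), it suffices to prove that families over $K$ are trivial.

For the next two subsections, let $R=K[X,Y,Z]$, $r=2q-1$ and $d=5q-2$.

### Decomposition along the Frobenius net

Fix a basis of $R_1$. The ring $R$ is free over its subring of $q$th powers, with basis the monomials whose exponents are all less than $q$. These monomials have degree at most $3q-3$. So each $F\in R_d$ has a unique expression
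$$F=\sum_{\deg\mu=2q-2}\mu\,C_\mu(F)^q+\sum_{\deg\nu=q-2}\nu\,Q_\nu(F)^q . \tag{6}$$
Here $\mu$ and $\nu$ run over the basis monomials, the $C_\mu(F)$ are cubics, and the $Q_\nu(F)$ are quartics. These components are additive in $F$. Different terms of (6) have no monomial in common.

We need the effect of changing the basis of $R_1$. The $\nu$ form a basis of $R_{q-2}$, so the second sum in (6) ranges over the space
$$\mathcal T=\operatorname{span}\{gQ^q: g\in R_{q-2},\ Q\in R_4\},$$
which does not depend on the basis. Neither does the ideal $\mathfrak n$ generated by the $q$th powers of linear forms. The $\mu$ form a basis of $(R/\mathfrak n)_{2q-2}$, and $gC^q\in\mathcal T$ for all $g\in\mathfrak n_{2q-2}$ and $C\in R_3$. Since $K$ is perfect, we conclude:

* **(c)** a change of basis replaces the $C_\mu(F)$ by linear combinations of them, and if $F\in\mathcal T$ it does the same to the $Q_\nu(F)$.

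### Triviality of families

Let $(F_v)$ be a family of type $(2q-1,\,5q-2)$ over $K$.

**Step 1: the cubic components.** Let $vw$ be an edge. In a basis $v,w,z$, the form $F_v-F_w$ has degree less than $2q$ in $z$. So its cubic components have degree at most one in $z$, that is, they lie in $(v,w)^2$. By (c), the same is true of its cubic components in the basis $X,Y,Z$.

In that fixed basis, $(C_\mu(F_v))_v$ is therefore a family of type $(1,3)$ for each $\mu$. It is trivial by (a).

Let $v$ be an interior vertex and $vab$ a triangle. By (3) and (c), the cubic components of $F_v$ in the basis $v,a,b$ have the form
$$v^2L_\mu+c_\mu\, vab,\qquad L_\mu\in R_1,\ c_\mu\in K,$$
where $c_\mu=0$ unless $s_v=2$.

If $s_v=2$, the form $\sum_\mu\mu\,(c_\mu vab)^q$ has degree at most $2q-1$ in each of $a$ and $b$. So it lies in $P_{va}\cap P_{vb}=I_v$, and we may subtract it from $F_v$. After changing the family by a trivial one, we thus have
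$$F_v=v^{2q}G_v+T_v,\qquad T_v\in\mathcal T,$$
with $G_v=T_v=0$ on the boundary.

**Step 2: the quartic components.** For an edge $vw$,
$$T_v-T_w\in P_{vw}+(v^{2q},w^{2q}).$$
Use a basis $v,w,z$. Suppose that some $Q_\nu(T_v-T_w)$ contains a monomial $v^iw^jz^l$ with $i,j\le1$. Then $l\ge2$. The monomial $\nu\,(v^iw^jz^l)^q$ of $T_v-T_w$ has degree less than $2q$ in each of $v$ and $w$, and degree at least $2q$ in $z$. This contradicts the displayed inclusion.

So all quartic components of $T_v-T_w$ lie in $(v^2,w^2)$. By (c), this also holds in the basis $X,Y,Z$. Applying (b) to $(Q_\nu(T_v))_v$ for each $\nu$ gives $v^2\mid Q_\nu(T_v)$. Hence
$$v^{2q}\mid F_v\quad\text{for every }v.$$

**Step 3: conclusion.** Let $vw$ be an edge, and use a basis $v,w,z$. A monomial of $F_v$ of degree at least $2q$ in $z$ also occurs in $F_w$. It is therefore divisible by $(vwz)^{2q}$, which is impossible because $d<6q$. So $F_v\in P_{vw}$, and the family is trivial.

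### End of the proof

We have shown that $\delta^{2q-1}_{5q-2}(\Delta)=0$. Since $5q-2>\frac52(2q-1)$, Lemma 4 gives $\delta^r_{5q-2}=0$ for all $r\le2q-1$. Then (1) extends this to all $d\ge5q-2$.

By Baker, Harman and Pintz [BHP], the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. So there is a non-excluded prime $q\ge(r+1)/2$ with $q=r/2+O_\Delta(r^{0.525})$. This gives the last assertion. ∎

## 6. Proof of Theorem 3

We work over $\mathbb R$. Put
$$\alpha=\lfloor r/2\rfloor,\qquad \eta=\lfloor2r/3\rfloor,\qquad h=\alpha+1,\qquad k=\eta+h,\qquad d=r+k .$$
By (1), it suffices to treat this $d$.

Families make sense for any placement of the vertices with no three collinear, whether or not it is an embedding. Among such placements, triviality of all families is a Zariski open condition, because the dimensions of the $I_v$ are constant. So it suffices to find one good placement.

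Extend $\Delta$ to a triangulation of a large triangle. Families extend by zero, so we may assume that the boundary of $\Delta$ is a triangle. Fix a boundary vertex $O$, and write $(O^h)$ for $O^hR_{d-h}$.

A *weak family* is defined like a family, except that on an edge $Oy$ we require only
$$F_y\in P_{Oy}+(O^h).$$
It is called trivial if $F_y\in I_y$ for all $y$. Triviality of all weak families is again an open condition. Theorem 3 follows from the next statement.

**Proposition 6.** For a generic placement, every weak family is trivial.

### Tools

We use the following form of semicontinuity.

**(L)** Let $\mathcal K_t\subseteq\mathcal S_t$ be subspaces of a Euclidean space, with $\mathcal K_t\to\mathcal K_0$ as $t\to0$. Suppose that every limit of vectors of $\mathcal S_t$ along a sequence $t\to0$ lies in $\mathcal K_0$. Then $\mathcal S_t=\mathcal K_t$ for all small $t\ne0$.

Otherwise, unit vectors of $\mathcal S_t$ orthogonal to $\mathcal K_t$ would have a limit outside $\mathcal K_0$. Note also that, by (3), an intersection $\bigcap_xP_{vx}$ varies continuously as long as the lines $vx$ stay distinct.

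In a basis $v,w,z$, the monomials of degree $d$ outside $P_{vw}$ are
$$v^iw^lz^{r+1+j},\qquad i,j,l\ge0,\quad i+l+j=k-1 .$$
For $s\in\{3,4\}$, let $B_s(v,w)$ be spanned by $P_{vw}$ and those of these monomials that satisfy
$$sj+(s-1)(l+1)\le r. \tag{7}$$
Each such monomial has $l<\alpha$.

**Lemma 7.** Let $v,w,x_1,\dots,x_s$ depend continuously on $t$, with $v$ distinct from the other points. Suppose that the lines $vx_1,\dots,vx_s$ are distinct for all $t$. Suppose that the line $vw$ differs from all of them for $t\neq0$, and equals $vx_1$ at $t=0$. Then, as $t\to0$,
$$P_{vw}+\bigcap_{i=1}^sP_{vx_i}\ \longrightarrow\ B_s(v,w)\big|_{t=0}.$$
In particular, $B_s(v,w)$ does not depend on the choice of $z$.

*Proof.* Expand at $v$ in the basis $v,w,z$, set $z=1$, and fix $u\in\{1,\dots,k\}$. Up to a scalar, $\bar x_1=w+\theta$ with $\theta\to0$. Put $g=\bar x_2\cdots\bar x_s$, so that $g(0)$ has a nonzero limit. Let $e=r+1-(s-1)u$.

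By (3), the $u$th part of our space modulo $P_{vw}$ is the image of
$$\{(w+\theta)^ug^u\phi:\ \deg\phi<e\}\quad\text{in}\quad\mathbb R[w]/(w^u).$$
Since $u=j+l+1$, condition (7) reads $l\ge u-e$. So we must show that this image tends to the span of the $w^l$ with $u-e\le l<u$. This is clear if $e\le0$ or $e\ge u$.

Let $0<e<u$, and substitute $w=\theta\xi$. Consider the map sending a polynomial $\phi(\xi)$ of degree less than $e$ to the coefficients of $\xi^{u-e},\dots,\xi^{u-1}$ in $(1+\xi)^u\phi$. It is bijective. Indeed, if these coefficients vanish, then $(1+\xi)^u\phi$ has at most $u$ terms and a nonzero root of multiplicity $u$, so it is zero by the Vandermonde determinant.

The map remains bijective, with bounded inverse, when the factor $g(\theta\xi)^u$ is inserted and $t$ is small. So our image has a basis
$$\xi^l+\sum_{l'<u-e}c_{ll'}\,\xi^{l'}\qquad(u-e\le l<u)$$
with bounded coefficients. Multiplying by $\theta^l$ turns these elements into $w^l+O(\theta)$. ∎

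For $i\ge1$ put
$$N_s(i)=\#\{j\ge0:\ sj+(s-1)i\le r\}.$$
Expand a nonzero form $F$ at a point $c$. We call the largest $u$ with $f_u\ne0$ the *level* of $F$ at $c$. The corresponding *leading form* $f_u$ is well defined modulo $c$. For $u\ge1$, condition (7) gives
$$F\in B_s(a,c)\ \Longrightarrow\ f_u\text{ contains }\bar a\text{ with multiplicity at least }u-N_s(k+1-u). \tag{8}$$
If $u>\eta$, the same holds for $F\in B_s(a,c)+(c^h)$, because multiples of $c^h$ have level at most $\eta$.

**Lemma 8.**

1. $N_3(i)+N_4(i)\le\eta+1-i$ for $1\le i\le\eta+1$.
2. $N_3(i)+2N_3(\alpha+2-i)<2(\eta+i)-r$ for $1\le i\le\alpha+1$.

*Proof.* For part 1, let $n=N_3(i)$, so that $N_4(i)\le n$. The case $n=0$ is clear. If $n\ge1$, then $r\ge3(n-1)+2i$, and so $\eta+1-i\ge2n-1$. This suffices unless $N_4(i)=n$. In that case $r\ge4(n-1)+3i$, so $\eta\ge2(n-1)+2i$ and $\eta+1-i\ge2n$.

For part 2, any $j$ counted by $N_3(\alpha+2-i)$ satisfies $3j\le2i-3$. Hence $N_3(\alpha+2-i)\le i-1$. Also
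$$N_3(i)\le N_3(1)=\lfloor(r+1)/3\rfloor\le2\eta+1-r,$$
as one checks for each residue of $r$ modulo 3. Together these bounds give the claim. ∎

### Proof of Proposition 6

We use induction on the number of interior vertices. If there are none, there is nothing to prove.

The neighbors of $O$ form a path whose ends are joined by a boundary edge. Take a chord of this path that spans as few vertices as possible, and let $v$ lie strictly between its ends. By planarity, $v$ and $O$ have exactly two common neighbors $a,b$. So contracting $v$ to $O$ gives a triangulation $\Delta'$ with the same boundary. Write the neighbors of $v$ as $O,a,x_1,\dots,x_n,b$, where $n\ge0$.

Fix a generic placement of $\Delta'$. Let $I'_y$ denote the space $I_y$ for $\Delta'$, with the convention that $I'_y=0$ for boundary vertices. It remains to place $v$.

**Case 1: $n=0$.** A weak family on $\Delta$ restricts to one on $\Delta'$. So $F_y\in I'_y$ for $y\ne v$, and $F_v$ lies in
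$$\mathcal S=\bigl(P_{Ov}+(O^h)\bigr)\cap(P_{va}+I'_a)\cap(P_{vb}+I'_b).$$
It suffices to place $v$ so that $\mathcal S=I_v$.

Let $c\neq O$ be the third vertex of the other triangle of $\Delta'$ on $ab$. If $ab$ is a boundary edge, let $c$ be a generic point. Let $v$ tend to $c$ through general positions.

The vertices $a,b$ cannot both be interior of degree three in $\Delta'$, since the four triangles on $O,a,b,c$ would then form a sphere. So we may assume that $b$ is a boundary vertex or has degree at least four. By Lemma 7, any limit $F$ of elements of $\mathcal S$ lies in
$$\bigl(P_{Oc}+(O^h)\bigr)\cap B_3(a,c)\cap B_4(b,c).$$

Suppose that $F$ has level $u\ge h$ at $c$, and put $i=k+1-u$. Its leading form has degree $r+u$ and is divisible by $\bar O^{\,h}$. Together with (8), this gives
$$N_3(i)+N_4(i)\ \ge\ h+u-r\ \ge\ \eta+2-i,$$
contrary to part 1 of Lemma 8. So $c^{\eta+1}$ divides $F$.

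Since $\eta+1>\alpha$, no monomial satisfying (7) can occur in $F$, and so $F\in P_{ac}\cap P_{bc}$. Since $\eta+1+h>k$, we also have $F\in P_{Oc}$. Thus $F$ lies in the limit of the spaces $I_v$, and (L) finishes this case.

**Case 2: $n\ge1$.** For each position of $v$, put
$$K_v=P_{va}\cap P_{vb}\cap\bigcap_iP_{vx_i},\qquad K_a=I'_a,\qquad K_b=I'_b,$$
and put $K_y=I_y$ for the other interior vertices. Let $\mathcal K=\bigoplus_yK_y$.

Let $\mathcal S$ be defined like the space of weak families, with the conditions on $va$, $vb$ and $vO$ relaxed to
$$F_v-F_a\in P_{va}+I'_a,\qquad F_v-F_b\in P_{vb}+I'_b,\qquad F_v\in W+(O^h).$$
Here
$$W=\begin{cases}B_3(v,O)&\text{if $v$ is on the line }Ox_1,\\ P_{vO}+(P_{vx_1}\cap P_{va}\cap P_{vb})&\text{otherwise.}\end{cases}$$
In both cases $\mathcal K\subseteq\mathcal S$.

*Step 1: $\mathcal S=\mathcal K$ when $v$ is on the line $Ox_1$ and close to $O$.*

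After scaling the form $v$, write $v=O+tx_1$. Let $(F_y)$ be a limit of elements of $\mathcal S$ as $t\to0$. By Lemma 7,
$$F_v-F_a\in B_3(a,O),\qquad F_v-F_b\in B_3(b,O). \tag{9}$$
Since $F_a\in P_{Oa}+(O^h)$, we get $F_v\in B_3(a,O)+(O^h)$. The same holds for $b$.

To find the limiting condition on $vO$, use a basis $O,x_1,z$ and put
$$\lambda_j=\max\{0,\lfloor(r-3j)/2\rfloor\}.$$
In an element of $W+(O^h)$, the coefficient of $z^{r+1+j}$ is a binary form of degree $k-1-j$. It is the sum of a multiple of $v^{k-j-\lambda_j}$ and a multiple of $O^h$.

If $\lambda_j=0$, the first summand vanishes. If $\lambda_j>0$, then $j\le\eta$, and the coefficient is annihilated by
$$\Bigl(\frac{\partial}{\partial x_1}-t\frac{\partial}{\partial O}\Bigr)^{\lambda_j}\Bigl(\frac{\partial}{\partial x_1}\Bigr)^{\eta-j}.$$
In either case, the coefficient of $z^{r+1+j}$ in the limit $F_v$ has degree less than $\eta-j+\lambda_j$ in $x_1$.

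Suppose that $F_v$ has level $u=\eta+i$ at $O$, with $i\ge1$. The monomial $x_1^{u-1-j}z^{r+1+j}$ can occur in its leading form only if $i\le\lambda_j$, that is, only if $j<N_3(i)$. So the leading form contains $\bar x_1$ with multiplicity at least $u-N_3(i)$. Applying (8) to $a$ and $b$ gives
$$r+u\ \ge\ 3u-N_3(i)-2N_3(\alpha+2-i),$$
contrary to part 2 of Lemma 8. Hence $F_v\in(O^h)$.

Since $F_{x_i}-F_v\in P_{Ox_i}$, the forms $F_y$ with $y\ne v$ now form a weak family on $\Delta'$. By induction, $F_y\in I'_y$ for all these $y$. It follows that $F_v\in P_{Ox_i}$ for every $i$. By (9), we also have $F_v\in B_3(a,O)\cap B_3(b,O)$.

Monomials satisfying (7) have $l<\alpha<h$, and $O^h$ divides $F_v$. So $F_v\in P_{Oa}\cap P_{Ob}$. Thus $(F_y)$ lies in the limit of $\mathcal K$, and (L) applies.

*Step 2: $\mathcal S=\mathcal K$ for some $v$ in general position.*

Fix a position $v^*$ from Step 1 that lies on no line through two vertices of $\Delta'$ other than $Ox_1$. Let $v$ tend to $v^*$ through general positions. By Lemma 7, $W\to B_3(v^*,O)$.

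The images of $B_3(v^*,O)$ and $(O^h)$ modulo $P_{v^*O}$ meet only in zero, again because $l<h$ in (7). Comparing dimensions gives
$$W+(O^h)\ \longrightarrow\ B_3(v^*,O)+(O^h).$$
All the other defining spaces, and $\mathcal K$, vary continuously at $v^*$. So (L) applies again.

*Step 3: conclusion.*

Place $v$ as in Step 2. Every weak family lies in $\mathcal S=\mathcal K$. From $F_v\in P_{va}\cap P_{vb}$ and the original edge conditions we get $F_a\in I_a$ and $F_b\in I_b$.

Finally, (4) shows that $v^{k-\alpha}$ divides $F_v$. Since $F_v\in P_{Ov}+(O^h)$ and $k-\alpha+h>k$, it follows that $F_v\in P_{Ov}$. So the weak family is trivial.

This proves Proposition 6 and Theorem 3. ∎
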